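\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref,enumerate}
\usepackage[textwidth=14cm,textheight=23cm]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[prop]{Notation}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ldim}{ldim}
\DeclareMathOperator{\ecl}{ecl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\EC}{\ensuremath{\mathcal{EC}^*_{\mathrm{st,ccp}}}}
\newcommand{\abar}{{\bar a}}
\newcommand{\bbar}{{\bar b}}
\newcommand{\cbar}{{\bar c}}
\newcommand{\xbar}{{\bar x}}
\newcommand{\ybar}{{\bar y}}
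\newcommand{\subs}{\subseteq}
\newcommand{\minus}{\smallsetminus}
\newcommand{\strong}{\lhd}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\hull}[1]{\lceil #1\rceil}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\title[A short proof of categoricity]{A short proof of the categoricity of Zilber's exponential fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof that Zilber's exponential fields exist and are unique in each exponential transcendence degree. It needs no excellence, no infinitary logic and no expansion of the language.
\end{abstract}

\maketitle

\section{Introduction}

The exponential fields introduced by Zilber in \cite{Zil05a} form a class \EC, described by five axioms. This note derives his categoricity theorem directly from those axioms.

\begin{theorem}\label{categoricity}
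Let $\lambda$ be any cardinal. Then \EC\ has a model $B_\lambda$ of exponential transcendence degree $\lambda$, and any two such models are isomorphic. Moreover $|B_\lambda|=\lambda+\aleph_0$, and hence \EC\ is categorical in every uncountable cardinal.
\end{theorem}

The case $\lambda=2^{\aleph_0}$ gives the field $\mathbb{B}$, which Zilber conjectures to be isomorphic to the complex exponential field.

Zilber's argument rests on the theory of quasiminimal excellent classes \cite{Zil05b,OQMEC}. Bays and Kirby \cite{BK13} completed it, using the Kummer theory of independent systems of algebraically closed fields from \cite{BZ11}. Bays, Hart, Hyttinen, Kes\"al\"a and Kirby \cite{BHHKK} showed that excellence follows from the other axioms for these classes, and Haykazyan \cite{Hay16} then deduced categoricity from those other axioms directly. The shortest earlier proof known to us therefore has two parts. First one expands the language and proves $\aleph_0$-homogeneity for quantifier-free types, as in \cite[section~3]{BK13} or \cite{BK18}. Then, following Haykazyan, one proves a saturation theorem for $L_{\omega_1,\omega}$-types, and uses it to extend partial maps which preserve $L_{\omega_1,\omega}$-formulas with countably many parameters.

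We do without types of either kind. In \cite[Theorem~3.3]{OQMEC} and \cite[section~4]{Hay16}, a map is conjugated by an automorphism which swaps a basis element with a spare one. The conjugate serves there to show that a union of isomorphisms preserves formulas, after which excellence or saturation is needed to extend the union to a closed set. Our main observation is that the conjugate is already an isomorphism of closed sets, and can itself be used as the extension. The cost is one spare element, which we absorb by Haykazyan's device of a shrinking infinite reserve. The algebra then has only to extend isomorphisms of countable closed subfields, and this takes classical Kummer theory and one predimension count. The only results on exponential fields that we quote are those needed to define exponential transcendence degree.

Section~2 gives the axioms and the algebraic preliminaries. Section~3 deals with countable models. Section~4 glues isomorphisms of countable subfields together and proves the theorem.

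\section{Zilber's exponential fields}

\subsection{The axioms}

Let $V$ be an irreducible subvariety of $\ga^n\times\gm^n$, with coordinates $(\xbar,\ybar)$. It is \emph{free} if there is no nonzero $v\in\Z^n$ for which $\sum v_ix_i$ or $\prod y_i^{v_i}$ is constant on $V$. It is \emph{rotund} if $\dim M\cdot V\ge\rk M$ for every integer $n\times n$ matrix $M$, acting additively on $\xbar$ and multiplicatively on $\ybar$. As in \cite[section~2]{NAPE}, the class \EC\ consists of the structures $\gen{F;+,\cdot,\exp}$ with the properties below. We call them \emph{models}.

\begin{description}
\item[1. ELA-field] The field $F$ is algebraically closed of characteristic zero, and $\exp$ is a homomorphism of $(F,+)$ onto $F^\times$.
\item[2. Standard kernel] $\ker(\exp)=\Z\tau$ for some transcendental $\tau$.
\item[3. Schanuel property] $\td(\xbar,e^\xbar)\ge\ldim_\Q(\xbar)$ for every finite tuple $\xbar$ in $F$.
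\item[4. Strong exponential-algebraic closedness] Given a free and rotund variety $V\subs\ga^n\times\gm^n$ of dimension $n$ over $F$, and a finite tuple $\abar$ in $F$, some point $(\bbar,e^\bbar)$ with $\bbar\in F^n$ is generic in $V$ over $\abar$.
\item[5. Countable closure property] Finite sets have countable closure in the pregeometry $\ecl$ defined below.
\end{description}

We write $\mu$ for the group of roots of unity and $\mu_m$ for its subgroup of order $m$. By axioms 1 and~2, $\exp(\Q\tau)=\mu$.

\subsection{Strong extensions}

Let $F$ satisfy axioms 1--3. \emph{Subspace} always means $\Q$-linear subspace, and $\gen{S}$ is the span of $S$. For a subspace $A$, let $F_A$ be the field generated by $A\cup\exp(A)$. A subspace $C$ is \emph{finite over} $A$ if $(A+C)/A$ is finite-dimensional, and then we set
\[\delta(C/A)=\td(F_{A+C}/F_A)-\ldim_\Q((A+C)/A).\]
Whenever we write $\delta(C/A)$, it is understood that $C$ is finite over $A$. Note that $F_{A+\gen{\bbar}}$ is algebraic over $F_A(\bbar,e^\bbar)$. The basic properties of transcendence degree and linear dimension give
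\begin{align}
\delta(C/A)&=\delta(C/D)+\delta(D/A) &&\text{for } A\subs D\subs C,\label{add}\\
\delta(C/A)&\le\delta(C/A\cap C),\label{submod}
\end{align}
and together these give
\begin{equation}\label{cut}
\delta(C/A)\ge\delta(C/D)+\delta(C\cap D/A)\qquad\text{for } A\subs C\cap D.
\end{equation}

For $A\subs D$ we write $A\strong D$ if $\delta(C/A)\ge0$ for all $C\subs D$, and we call $A$ \emph{strong} if $A\strong F$. The relation $\strong$ is transitive by \eqref{cut}. If $A$ is strong, $A\subs C$ and $\delta(C/A)=0$, then $C$ is strong by \eqref{add}. Axiom~3 says that $0$ is strong, and so $\Q\tau$ is strong too.

We take the following from the definition of the class; see \cite[section~4]{Zil05a}, or \cite{EAEF}. Each $S\subs F$ lies in a least strong subspace $\hull{S}$, which is finite-dimensional if $S$ is finite. Let $\ecl(S)$ be the union of the subspaces $C\supseteq\hull{S}$ with $\delta(C/\hull{S})=0$. Then $\ecl$ is a pregeometry, and its dimension is the \emph{exponential transcendence degree}. The words \emph{closed} and, when unqualified, \emph{independent} refer to this pregeometry. Thus the closed sets are the subspaces $H$ such that
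\begin{equation}\label{closed}
\delta(C/H)>0\quad\text{whenever } C\not\subs H.
\end{equation}

\begin{lemma}\label{closed subfields}
A closed subset $H$ of a model $F$ is a model containing $\tau$, and its pregeometry is the restriction of that of $F$. In particular, isomorphisms between closed subfields commute with $\ecl$.
\end{lemma}

\begin{proof}
If $c$ or $e^c$ is algebraic over $F_H$, then $\delta(\Q c/H)\le0$, so $c\in H$. Hence $H=F_H$ contains $\tau$ and satisfies axioms 1--3. By \eqref{closed}, and \eqref{cut} with $D=H$, a subspace of $H$ is closed in $H$ if and only if it is closed in $F$. So the pregeometries agree, and $H$ satisfies axiom~5.

Given $V$ and $\abar$ over $H$ as in axiom~4, take a finite-dimensional strong $A\subs H$ containing $\abar$ and the coefficients of equations for $V$. There is $\bbar\in F^n$ with $(\bbar,e^\bbar)$ generic in $V$ over $F_A$. Since $V$ is free, $\bbar$ is linearly independent over $A$. So $\delta(\gen{\bbar}/A)=0$, and $\bbar$ lies in $\ecl(A)\subs H$.
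\end{proof}

\subsection{Partial exponential subfields}

Let $F$ and $F'$ be models, with subspaces $A$ and $A'$. A \emph{partial isomorphism} $f:A\to A'$ is a field isomorphism $F_A\to F'_{A'}$ such that $f(A)=A'$ and $f(e^a)=e^{f(a)}$ for all $a\in A$. It preserves $\delta$ on subspaces of $A$. We call $A$ \emph{admissible} if it is strong and is finite over a subspace $H\subs A$ which is either closed or equal to $\Q\tau$.

To extend a partial isomorphism to an element $b$, we must control all the roots $e^{b/m}$. The next two lemmas do this. They are the known basic cases of Zilber's thumbtack lemma \cite{Zil06,BZ11}, and the second is a form of the existence of good bases in \cite[section~3]{BK18}. We prove them from two classical facts.

\begin{enumerate}[(a)]
\item If $K/k$ is a finitely generated field extension and $k$ is algebraically closed in $K$, then $K^\times/k^\times$ is free abelian, since it embeds in the divisor group of a normal projective model. For a number field $k$, the group $k^\times/(\mu\cap k)$ is free abelian, by factorisation of ideals and the unit theorem. Hence if $K$ is finitely generated over $\Q$, then $\mu\cap K$ is finite and $K^\times/(\mu\cap K)$ is free abelian.
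\item (Kummer theory \cite[VI, \S8]{Lang}.) Let $K\supseteq\Q(\mu)$ be a field and $\Delta$ a finitely generated subgroup of $K^\times$. Then $[K(\Delta^{1/m}):K]=[\Delta K^{\times m}:K^{\times m}]$, and the elements of $K^\times$ which are $m$th powers in $K(\Delta^{1/m})$ are those of $\Delta K^{\times m}$.
\end{enumerate}

\begin{lemma}\label{locally free}
Let $H$ be closed or equal to $\Q\tau$, and let $K\subs F$ be a finitely generated field extension of $F_H$. Then every finite rank subgroup $\Gamma$ of $K^\times/\exp(H)$ is finitely generated.
\end{lemma}

\begin{proof}
If $H$ is closed, then $K^\times/\exp(H)=K^\times/H^\times$ is free by (a). For $H=\Q\tau$ we use the Galois argument familiar from Schinzel's theorem on abelian binomials \cite{Sch77}. Write $K=K_0(\mu)$, where $K_0$ is finitely generated over $\Q$ and contains representatives of a maximal multiplicatively independent subset of $\Gamma$. Let $z$ represent an element of $\Gamma$. Then $z^m\in K_0$ for some $m\ge1$, and the order $d$ of $z$ modulo $\mu K_0^\times$ divides $m$.

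Let $\sigma\in\Gal(K/K_0)$ act on $\mu_m$ as $\zeta\mapsto\zeta^c$. Every element of $\Gal(K/K_0)$ commutes with $\sigma$ and multiplies $z$ by an element of $\mu_m$, so it fixes $\sigma(z)/z^c$. Thus $\sigma(z)/z^c\in K_0$. Since $\sigma(z)\in\mu z$, we get $d\mid c-1$, so $\sigma$ fixes $\mu_d$ pointwise. As $\sigma$ was arbitrary, $d$ divides $w=|\mu\cap K_0|$. So the $w$th power map embeds the torsion-free group $\Gamma$ in $\mu K_0^\times/\mu$, which is free by (a).
\end{proof}

\begin{lemma}\label{good basis}
Let $A$ be admissible and let $C\supseteq A$ be finite over $A$. Then $C$ has a linear basis $\bbar=(b_1,\ldots,b_n)$ over $A$ such that $F_A(\bbar,e^{\bbar/m})$ has degree $m^n$ over $F_A(\bbar,e^\bbar)$ for every $m\ge1$.
\end{lemma}

\begin{proof}
Let $H$ witness admissibility. Take linear bases $\abar$ of $A$ over $H$ and $\bbar$ of $C$ over $A$, and put
\[K=F_H(\abar,\bbar,e^\abar,e^\bbar),\qquad L=F_A(\bbar,e^\bbar)=\bigcup_m K(e^{\abar/m}).\]
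For a subfield $E$ of $F$, let $\Lambda(E)=\{u\in C\mid e^u\in E\}$. The finite rank group $\Lambda(K)/H$ embeds in $K^\times/\exp(H)$, so it is finitely generated by Lemma~\ref{locally free}.

Given $u\in\Lambda(L)$, choose $m$ with $e^u\in K(e^{\abar/m})$ and $e^{mu}\in K$. By (b), there is an integer vector $v$ with $e^{mu}\in e^{v\cdot\abar}K^{\times m}$, and then $u-v\cdot\abar/m\in\Lambda(K)$. Hence $\Lambda(L)=A+\Lambda(K)$, so $\Lambda(L)/A$ is a finitely generated subgroup of $C/A$ which spans it.

Replace $\bbar$ by a lift of a $\Z$-basis of $\Lambda(L)/A$. This does not change $L$. If now $v\in\Z^n$ and $e^{v\cdot\bbar}$ is an $m$th power in $L$, then $v\cdot\bbar/m\in\Lambda(L)$, so $v\in m\Z^n$. The degree is therefore $m^n$, by (b).
\end{proof}

\section{Countable models}

The results of this section are known, and the method of going back and forth through strong extensions comes from \cite{Zil05a,FPEF}. The delicate point is that axiom~4 gives genericity over finite sets, whereas we need it over a closed subfield. In \cite[section~3]{BK13} this is obtained from $\aleph_0$-homogeneity over the empty set. We use the inequality \eqref{count} instead.

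\begin{lemma}\label{step}
Let $f:A\to A'$ be a partial isomorphism between admissible subspaces of models $F$ and $F'$, and let $C\supseteq A$ satisfy $\delta(C/A)=0$. Then $f$ extends to a partial isomorphism $C\to C'$, for some $C'\subs F'$.
\end{lemma}

Note that then $\delta(C'/A')=0$, so $C$ and $C'$ are again admissible.

\begin{proof}
By induction on $n=\ldim_\Q(C/A)$, we may assume that $n\ge1$ and that $\delta(D/A)>0$ whenever $A\subsetneq D\subsetneq C$. Choose $\bbar$ by Lemma~\ref{good basis}. Let $k=\acl(F_A)$ and $k'=\acl(F'_{A'})$ be the field-theoretic algebraic closures, and extend $f$ to a field isomorphism $\tilde f:k\to k'$. Let $V$ be the locus of $(\bbar,e^\bbar)$ over $k$, and let $V'$ be its image under $\tilde f$. Both have dimension $n$.

It suffices to find $\bbar'$ in $F'$, linearly independent over $A'$, with $(\bbar',e^{\bbar'})\in V'$. Indeed, as $A'$ is strong, such a point has transcendence degree at least $n$ over $k'$, so it is generic in $V'$. Hence $f$ extends to the field $F_A(\bbar,e^\bbar)$ by $(\bbar,e^\bbar)\mapsto(\bbar',e^{\bbar'})$. By the choice of $\bbar$, for each $m$ it extends further by $e^{\bbar/m}\mapsto e^{\bbar'/m}$. The union of these maps is the required partial isomorphism.

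Suppose first that $V$ is not free. Then there is $u\in C\minus A$ with $u\in k$ or $e^u\in k$. So $\delta(\Q u/A)\le0$, which forces $n=1$, and $V$ is $\{b\}\times\gm$ or $\ga\times\{e^b\}$. Take $b'=\tilde f(b)$ in the first case, and any $b'$ with $e^{b'}=\tilde f(e^b)$ in the second. Since $b\notin A$ and $e^b\notin\exp(A)$, we have $b'\notin A'$.

Now suppose that $V$ is free. It is rotund because $A$ is strong, so axiom~4 applies to $V'$. Let $H$ witness the admissibility of $A$, and let $\abar$ be a linear basis of $A$ over $H$. Choose a finite-dimensional $H_0\subs H$ so large that, with $A_0=H_0+\gen{\abar}$, the variety $V$ is defined over $k_0=\acl(F_{A_0})$ and $\delta(A_0/H_0)=\delta(A/H)$. If $H=\Q\tau$, take $H_0=H$. Since $k_0$ has finite transcendence degree, axiom~4 gives a point $(\bbar',e^{\bbar'})$ generic in $V'$ over $\tilde f(k_0)$. So $\tilde f|_{k_0}$ extends to a field embedding $\phi$ sending $(\bbar,e^\bbar)$ to $(\bbar',e^{\bbar'})$. If $H=\Q\tau$ then $A_0=A$, so $\bbar'$ is linearly independent over $A'$ and we are done.

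Otherwise $H$ is closed. Put $U=A_0+\gen{\bbar}$, so that $\delta(U/A_0)=0$ and $U\cap H=H_0$. Every element of $U$ has a positive integer multiple $u$ with $\phi(e^u)=e^{\phi(u)}$, so $\phi$ preserves $\delta$ on subspaces of $U$. Let $U'=\phi(U)$ and $H'=f(H)$, and let $W=\phi^{-1}(U'\cap H')$, so $H_0\subs W\subs U$. Using \eqref{submod}, and then the fact that $A'$ is strong and contained in $U'+H'$, we get
\begin{equation}\label{count}
\begin{split}
\delta(U/W)=\delta(U'/U'\cap H')&\ge\delta(U'/H')\ge\delta(A'/H')\\
&=\delta(A/H)=\delta(A_0/H_0)=\delta(U/H_0).
\end{split}
\end{equation}
Hence $\delta(W/H)\le\delta(W/H_0)\le0$, by \eqref{submod} and \eqref{add}. As $H$ is closed, $W\subs H$, and so $W=H_0$. Thus $U'\cap H'=f(H_0)$. This says that $(f(\abar),\bbar')$ is linearly independent over $H'$, so $\bbar'$ is linearly independent over $A'$.
\end{proof}

\begin{prop}\label{countable}
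Let $F$ and $F'$ be models.
\begin{enumerate}[(i)]
\item The closures of $\emptyset$ in $F$ and in $F'$ are isomorphic.
\item Let $g:H\to H'$ be an isomorphism between countable closed subfields of $F$ and $F'$. Let $Y\subs F$ and $Y'\subs F'$ be countable and independent over $H$ and $H'$ respectively. Then any bijection $Y\to Y'$ extends to an isomorphism $\ecl(H\cup Y)\to\ecl(H'\cup Y')$ which extends $g$.
\end{enumerate}
\end{prop}

\begin{proof}
Any partial isomorphism $A\to A'$ of countable admissible subspaces extends to an isomorphism $\ecl(A)\to\ecl(A')$. To see this, enumerate the two closures, which are countable by axiom~5. Apply Lemma~\ref{step} alternately to the map and to its inverse, each time capturing the next element, and take the union.

For (i), apply this to the partial isomorphism $\Q\tau\to\Q\tau'$ given by $\tau\mapsto\tau'$ and $e^{\tau/m}\mapsto e^{\tau'/m}$. It exists because $\tau$ and $\tau'$ are transcendental and the cyclotomic polynomials are irreducible.

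For (ii), by iterating and taking a union, we may assume $Y=\{y\}$ and $Y'=\{y'\}$. By \eqref{closed} we have $\delta(\Q y/H)=1$, so $y$ and $e^{y/m}$ are algebraically independent over $H$ for each $m$. Also $H+\Q y$ is strong, by \eqref{add} and \eqref{closed}. The same holds for $y'$. So $g$ extends by $y\mapsto y'$ to a partial isomorphism $H+\Q y\to H'+\Q y'$ of admissible subspaces, and the first paragraph applies.
\end{proof}

We also need one model to start from. The construction is the usual one by free extensions; compare \cite[section~6]{FPEF}.

\begin{prop}\label{existence}
There is a countable model of exponential transcendence degree $\aleph_0$.
\end{prop}

\begin{proof}
Work in an uncountable algebraically closed field of characteristic zero. We build countable subspaces $A_0\subs A_1\subs\cdots$, with compatible homomorphisms $\exp$ from $A_j$ to the multiplicative group, all with kernel $\Z\tau$. The definitions of $\delta$ and $\strong$, and formulas \eqref{add}--\eqref{cut}, apply to subspaces of the $A_j$. Put $k_j=\acl(A_j\cup\exp(A_j))$.

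Take algebraically independent elements $\tau$ and $x_i,y_i$ for $i\in\N$. Let $A_0$ be spanned by $\tau$ and the $x_i$. By choosing compatible roots, define $\exp$ on $A_0$ with kernel $\Z\tau$ and $e^{x_i}=y_i$.

At stage $j$ we treat a variety $V$ over $k_j$ of one of three kinds: $\{c\}\times\gm$ with $c\notin A_j$, or $\ga\times\{c\}$ with $c\notin\exp(A_j)$, or a variety as in axiom~4. Let $(\bbar,\cbar)$ be generic in $V$ over $k_j$. In each case $\bbar$ is linearly independent over $A_j$, and $\cbar$ is multiplicatively independent modulo $\exp(A_j)$, which is a divisible group containing $\mu$. So $\exp$ extends to $A_{j+1}=A_j+\gen{\bbar}$ with $e^\bbar=\cbar$ and with the same kernel. In each case $V$ is rotund, which means that $A_j\strong A_{j+1}$.

Let $F=\bigcup_jk_j$. Each stage creates only countably many tasks. So we can arrange that every element of $F$ enters some $A_j$, every element of $F^\times$ enters some $\exp(A_j)$, and every variety of the third kind over $F$ is treated infinitely often. Then $F$ satisfies axioms 1, 2 and~4, and $A_0\strong F$.

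For $D\subs C\subs A_0$ we have $\delta(C/D)=\ldim_\Q((C+\Q\tau)/(D+\Q\tau))\ge0$. So every subspace of $A_0$ is strong in $F$. For the zero subspace this is axiom~3, and axiom~5 holds because $F$ is countable. Finally, let $D$ be spanned by $\tau$ and the $x_l$ with $l\ne i$. Any $C\supseteq D$ which contains $x_i$ has $\delta(C/D)=\delta(C/A_0)+1>0$, so $x_i\notin\ecl(D)$. Thus the $x_i$ are independent.
\end{proof}

\section{Categoricity}

It remains to pass from countable closed subfields to whole models. We will prove uniqueness in the following form.

\begin{prop}\label{uniqueness}
Let $F$ and $F'$ be models with exponential transcendence bases $X$ and $X'$. Then every bijection $X\to X'$ extends to an isomorphism $F\to F'$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{categoricity} assuming Proposition~\ref{uniqueness}]
Uniqueness is immediate. A model of degree $\lambda$ is the union of the closures of the finite subsets of a basis, so by axiom~5 it has cardinality $\lambda+\aleph_0$. Existence for $\lambda\le\aleph_0$ follows from Proposition~\ref{existence} and Lemma~\ref{closed subfields}.

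For uncountable $\lambda$ we use the chain argument of \cite[Theorem~4.2]{OQMEC}. By uniqueness, a model of infinite degree is isomorphic to the closure of a basis with one element removed. So it is closed in some model which has degree one over it. The union of a chain of models, each closed in the later ones, satisfies axioms 1--4. Each member is closed in the union by \eqref{closed}, so the union satisfies axiom~5 as well. Starting from the model of degree $\aleph_0$ and extending $\lambda$ times, with unions at limits, we obtain a model of degree $\lambda$.
\end{proof}

\begin{notation}
Write the given bijection as $x\mapsto x'$, and write $[Y]$ for $\ecl(Y)$ and $Yx$ for $Y\cup\{x\}$. For $Y\subs X$ with image $Y'$, a \emph{$Y$-map} is an isomorphism $[Y]\to[Y']$ which sends each $y\in Y$ to $y'$.
\end{notation}

By Proposition~\ref{countable}, there is a $Y$-map for every countable $Y\subs X$. By Lemma~\ref{closed subfields}, a $Y$-map restricts to a $Z$-map for each $Z\subs Y$. The next lemma corrects a map $h$ so that it matches a map $g$, at the cost of a spare element $t$.

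\begin{lemma}\label{correction}
Let $Y\subs X$ be countable, and let $x,t\in X\minus Y$ be distinct. Let $h$ be a $Yxt$-map and $g$ a $Yt$-map. Then there is a $Yx$-map $h^*$ such that
\begin{enumerate}[(i)]
\item $h^*=g$ on $[Y]$;
\item for each $Z\subs Y$, if $g=h$ on $[Zt]$ then $h^*=h$ on $[Zx]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{countable}(ii) with $F'=F$, there is an isomorphism $\theta:[Yx]\to[Yt]$ which is the identity on $[Y]$ and sends $x$ to $t$. The map $\gamma=h^{-1}g$ is an automorphism of $[Yt]$ fixing each element of $Yt$. So $\theta^{-1}\gamma\theta$ is an automorphism of $[Yx]$ fixing each element of $Yx$, and
\[h^*=h\,\theta^{-1}\gamma\,\theta\]
is a $Yx$-map. Since $\gamma$ maps $[Y]$ onto itself, on $[Y]$ we have $h^*=h\gamma=g$. In (ii), $\theta$ maps $[Zx]$ onto $[Zt]$, where $\gamma$ is the identity, so $h^*=h$ on $[Zx]$.
\end{proof}

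\begin{proof}[Proof of Proposition~\ref{uniqueness}]
We may assume that $X$ is infinite. Fix distinct $t_0,t_1,\ldots\in X$ and let $T_n=\{t_i\mid i\ge n\}$. For finite $S\subs X$, a \emph{germ at $S$} is an $(S\cup T_n)$-map for some $n$, where two such maps are identified if they agree on $[S\cup T_m]$ for all large $m$. A germ at $S$ determines an $S$-map, and it restricts to a germ at each $R\subs S$.

We will choose a germ $f_S$ at every finite $S\subs X$, in such a way that $f_S$ restricts to $f_R$ whenever $R\subs S$. The corresponding $S$-maps then form a directed system. Since $F=\bigcup_S[S]$ and $F'=\bigcup_S[S']$, their union is the required isomorphism.

The choice is by recursion on $|S|$. Let $S=\{x_1,\ldots,x_r\}$ and $S_i=S\minus\{x_i\}$. We show by induction on $k\le r$ that some germ at $S$ restricts to $f_{S_i}$ for all $i\le k$. For $k=r$ such a germ will serve as $f_S$, because every proper subset of $S$ lies in some $S_i$. For $k=0$, take any $(S\cup T_0)$-map.

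Suppose we have such a germ for $k-1$. For each $i<k$, this germ and $f_{S_k}$ both restrict to $f_{S_i\cap S_k}$. So we can choose $n$ with $S\cap T_n=\emptyset$, and represent them by an $(S\cup T_n)$-map $h$ and an $(S_k\cup T_n)$-map $g$ which agree on $[(S_i\cap S_k)\cup T_n]$ for every $i<k$. Apply Lemma~\ref{correction} with
\[Y=S_k\cup T_{n+1},\qquad x=x_k,\qquad t=t_n\]
to get an $(S\cup T_{n+1})$-map $h^*$. By (i), its germ restricts to $f_{S_k}$. For $i<k$, part (ii) with $Z=(S_i\cap S_k)\cup T_{n+1}$ gives $h^*=h$ on $[S_i\cup T_{n+1}]$, so its germ also restricts to $f_{S_i}$. This completes the induction.
\end{proof}

\begin{remark}
The induction on $k$ has the same shape as Moore's proof that simplicial groups are Kan complexes \cite[\S17]{May67}. One face is corrected at a time, and conjugation by $\theta$ plays the part of a degeneracy map. Every map in it is an isomorphism between closed subfields, so we never have to understand a union or a compositum of such fields. Correspondingly, the argument makes no assertion about types over those unions, which are the subject of excellence.

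The proof of Proposition~\ref{uniqueness} uses only Proposition~\ref{countable} and the fact that $\ecl$ is a pregeometry with countable closures, respected by isomorphisms of closed sets. In any quasiminimal pregeometry class the analogue of Proposition~\ref{countable} holds by back-and-forth \cite[Theorem~2.1]{OQMEC}. So the same proof gives the general uniqueness theorem of \cite{BHHKK} and \cite{Hay16}.
\end{remark}

\end{document}
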